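# A parametrized Wecken theorem for periodic points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klein and Williams asked to what extent the periodic point problem on a closed $m$-manifold is equivalent to the equivariant fixed point problem for the Fuller map. We prove that their comparison square is $(m-3)$-cartesian, and that this range is optimal for every $m\ge2$ and every period $n\ge2$. We deduce the conjecture of Malkiewich and Ponto that the fiberwise Fuller trace is the complete obstruction to removing periodic points from a family of maps. We also compute, in a range, the homotopy groups of the space of ways of removing them.

## 1. Introduction

Let $M$ be a closed smooth manifold of dimension $m$. An *$n$-periodic point* of $f\colon M\to M$ is a fixed point of $f^n$. Let $X$ be the space of self-maps of $M$, and let $X_n\subset X$ be the open subspace of maps without $n$-periodic points.

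The cyclic group $G=C_n$ acts on $N=M^n$, with generator $(\sigma x)_i=x_{i+1}$, $i\in\mathbb Z/n$. The *Fuller map* $\Psi f\colon N\to N$, given by $(\Psi f)(x)_i=f(x_{i-1})$, is equivariant. Its fixed points correspond to the $n$-periodic points of $f$. Let $Z_n$ be the space of equivariant self-maps of $N$, and $Z_n^\flat$ the subspace of those without fixed points. There is a square

$$
\begin{array}{ccc}
X_n&\longrightarrow&X\\
\downarrow&&\downarrow{\scriptstyle\Psi}\\
Z_n^\flat&\longrightarrow&Z_n .
\end{array}\tag{1}
$$

It is *$r$-cartesian* if the map from $X_n$ to the homotopy pullback is $r$-connected. Klein and Williams [KW2, §11] asked to what extent (1) is a homotopy pullback, and specifically whether it is $0$-cartesian. The bottom row is a problem about sections of a fibration. The top row is not, because its defining condition couples the values of $f$ at $n$ different points.

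The bottom row has a stable obstruction. Let $\mathcal L_n(f)$ be the $G$-space of pairs $(x,\gamma)$, where $\gamma$ is a path in $N$ from $\Psi f(x)$ to $x$. Put

$$
\mathcal T_n(f)=\big(Q_G\,\mathcal L_n(f)_+\big)^G\simeq\prod_{d\mid n}Q\big((\mathcal L_d(f)_{hC_d})_+\big).
$$

Here $Q_G$ is stabilization over all representations, and the equivalence is the tom Dieck splitting. This is the $n$-th stage of twisted topological restriction homology [MP]. The *Fuller trace* $R_n(f)\in\mathcal T_n(f)$ is the equivariant Reidemeister trace of $\Psi f$. We recall its formula in §5.

### Previous results

* Jezierski proved that $f$ is homotopic to a map in $X_n$ if and only if the Nielsen numbers of $f^d$ vanish for all $d\mid n$. He did this for $m\ge4$ in [J1] and for $m=3$ in [J2]. The case $n=1$ is Wecken's theorem.
* Malkiewich and Ponto [MP] used Jezierski's theorem to show that the Fuller trace is a complete obstruction for a single map when $m\ge3$. See also Küçük [Kü].
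* For families and $n=1$, completeness is due to Klein and Williams [KW1, Cor. 10.5].
* For families and general $n$, completeness is Conjecture 1.8 of [MP]. It is recorded as open by L. Williams [Wi], who showed that in families the Fuller trace is strictly stronger than the Reidemeister traces of the iterates.

For $n\ge2$, these results decide when a homotopy fiber of $X_n\to X$ is nonempty. They do not determine its components or its higher homotopy groups.

### New results

**Theorem A.**

1. *The square (1) is $(m-3)$-cartesian for every $M$ and every $n$.*
2. *If $M$ is the $m$-torus, $m\ge2$ and $n\ge2$, it is not $(m-2)$-cartesian.*

In particular, the answer to the question of Klein and Williams is yes for $m\ge3$, and no for the $2$-torus.

Let $\operatorname{Sol}_n(f)$ be the homotopy fiber of $X_n\to X$ at $f$, the space of homotopies that remove the $n$-periodic points of $f$. For a point $z$ of a based space, let $\operatorname{Null}(z)$ be the space of paths from $z$ to the base point.

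**Theorem B.** *There is an $(m-3)$-connected map $\operatorname{Sol}_n(f)\to\operatorname{Null}(R_n(f))$. Hence, for $f\in X_n$ and $1\le j\le m-3$,*

$$
\pi_j(X,X_n;f)\cong\bigoplus_{d\mid n}\Omega_j^{\rm fr}\big(\mathcal L_d(f)_{hC_d}\big),
$$

*where for $j=1$ this is a bijection of sets.*

**Theorem C** (the Malkiewich–Ponto conjecture). *Let $E\to B$ be a bundle of closed smooth $m$-manifolds over a cell complex with $\dim B\le m-3$. A fiberwise self-map of $E$ is fiberwise homotopic to one without $n$-periodic points if and only if its fiberwise Fuller trace vanishes.*

**Corollary D.** *Let $M=S^m$ with $m\ge5$ odd. For $0\le j\le m-5$,*

$$
\pi_j(X_n)\cong\bigoplus_{d\mid n,\ d>1}\pi^s_{j+1}\big((BC_d)_+\big).
$$

*In particular, the space of self-maps of $S^m$ without $n$-periodic points has exactly $\prod_{d\mid n,\,d>1}2d$ path components.*

### The method

As in Hatcher and Quinn [HQ], we realize a null-bordism $W$ of the periodic set by a homotopy. As in Jezierski's work, we change the map only on a thin neighborhood and use general position to control orbits that leave it.

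The main difficulty is that the covering $W\to W/G$ may be nontrivial. One therefore cannot select a point of each orbit and work with a return map. We move all $n$ points of each orbit at once, in directions that have the same image in a one-dimensional cokernel. An unwanted nearby orbit would then need displacements of both signs. This excludes such orbits however steep the cutoff function is (Lemma 4.2). We also show that every normal framing of $W$ can be deformed to one that comes from the derivative of a single map (Lemma 3.1).

Theorem A(1) and Theorems B and C are vacuous for $m\le2$, so we assume $m\ge3$ until §6. We write $I=[0,1]$.

## 2. Reduction to a bordism problem

### 2.1. The collapse map

In this subsection $N$ is any closed Riemannian manifold of dimension at least $3$, and $\varepsilon>0$ is small. For $x,y\in N$, let $\Phi(y,x)$ be the space of paths that start at $y$ and end at distance at least $\varepsilon$ from $x$. It is naturally equivalent to the space of paths from $y$ to $N\setminus\{x\}$, and we use the two interchangeably. Let $\Omega(y,x)$ be the space of paths from $y$ to $x$, and put

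$$
\operatorname{Th}(y,x)=\big(D_\varepsilon(T_xN)/\partial\big)\wedge\Omega(y,x)_+ .
$$

Let $\alpha$ be a path from $y$ to a point $z$. If $\operatorname{dist}(z,x)<\varepsilon$, define $c(\alpha)\in\operatorname{Th}(y,x)$ to be the vector $-\exp_x^{-1}z$, labelled by $\alpha$ followed by the short geodesic to $x$. Otherwise let $c(\alpha)$ be the base point. Let $e$ be the value of $c$ on the constant path. We obtain a map

$$
\Phi(y,x)\to\operatorname{Null}(e),\qquad \alpha\mapsto\big(t\mapsto c(\alpha|_{[0,t]})\big).\tag{2}
$$

**Lemma 2.1** (compare [KW1]). *The map (2) is $(2\dim N-3)$-connected.*

*Proof.* Trivialize the path fibration over the $\varepsilon$-ball at $x$. Then $c$ identifies $\operatorname{Th}(y,x)$ with the homotopy cofiber of the inclusion of $\Phi(y,x)$ in the contractible space of all paths from $y$. So $\operatorname{Th}(y,x)$ is the suspension of $\Phi(y,x)$, and (2) is the Freudenthal map. The space $\Phi(y,x)$ is $(\dim N-2)$-connected, being a homotopy fiber of $N\setminus\{x\}\to N$. ∎

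### 2.2. One period at a time

Let $S$ be a nonempty finite set of positive integers, closed under taking divisors. Put $X_S=\bigcap_{d\in S}X_d$. Let $Y_S$ be the space of maps $f\in X$ equipped, for each $d\in S$, with a $C_d$-homotopy from the Fuller map on $M^d$ to a fixed point free map. These homotopies must be compatible with the inclusions of fixed sets $M^{d'}\subset M^d$, for $d'\mid d$. Constant homotopies give a map $X_S\to Y_S$.

**Theorem 2.2.** *The map $X_S\to Y_S$ is $(m-3)$-connected.*

Theorem A(1) is the case where $S$ is the set of divisors of $n$.

We argue by induction on $|S|$. For $S=\{1\}$ the map is an equivalence. Otherwise put $n=\max S\ge2$ and $S'=S\setminus\{n\}$. Let $\Sigma\subset N=M^n$ be the set of points with nontrivial stabilizer.

The forgetful map $Y_S\to Y_{S'}$ is a Serre fibration. Indeed, a lift amounts to extending from $\Sigma$ to $N$ an equivariant section of the fibration with fibers $\Phi(\Psi f(x),x)$, and $N$ is obtained from $\Sigma$ by attaching free $G$-cells. By induction, the preimage of $X_{S'}$ therefore includes into $Y_S$ by an $(m-3)$-connected map.

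This preimage consists of the pairs $(f,H)$, where $f\in X_{S'}$ and $H$ is a $G$-homotopy, stationary on $\Sigma$, from $\Psi f$ to a fixed point free map. By the same extension property, replacing "stationary on $\Sigma$" with "fixed point free on $\Sigma$" does not change its weak homotopy type. Call the resulting space $Y'$. It remains to show that $X_S\to Y'$ is $(m-3)$-connected.

Until the end of §4, fix

$$
B=D^k,\quad 0\le k\le m-3,\qquad E=B\times M,\qquad \mathcal C=\operatorname{int}B\times(N\setminus\Sigma).
$$

A *family* is a map $f\colon E\to M$, also regarded as a self-map of $E$ over $B$. It is *admissible* if $f_b\in X_{S'}$ for all $b$, and $f_b\in X_S$ for $b\in\partial B$. Admissibility is an open condition.

A *formal solution* for an admissible family $f$ is a homotopy $H_t$ of $G$-maps of $B\times N$ over $B$, starting at $\Psi f$, such that all fixed points of all $H_t$ lie in $\mathcal C$ and $H_1$ has none. A *genuine solution* is a homotopy $F_t$ of admissible families from $f$ to a family without $n$-periodic points.

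**Proposition 2.3.** *Every formal solution is homotopic, through formal solutions, to $\Psi F$ for a genuine solution $F$.*

This proposition completes the induction. A map $(B,\partial B)\to(Y',X_S)$ gives an admissible family with a formal solution. Deform it to $(f,\Psi F)$, and then through $(F_s,\Psi F|_{[s,1]})$ into $X_S$. During these deformations, $\partial B$ stays in the subspace where the entire homotopy is fixed point free. That subspace deformation retracts onto $X_S$.

### 2.3. Null-bordisms

A homotopy of admissible families transports solutions by concatenation and does not affect the truth of Proposition 2.3. So we may assume that $f$ is smooth and *regular*. This means that at each fixed point of $\Psi f$ the map

$$
1-d\Psi f\colon T\mathcal C\to TN
$$

is onto, where $1$ denotes the derivative of the projection to $N$. Regularity is generic: a fixed point of $\Psi f$ has distinct coordinates, so the values of $f$ at them can be varied independently.

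The $n$-periodic points of $f$ then form a closed $k$-manifold $P\subset E$, on which $f$ generates a free $G$-action. We identify $P$ with the fixed set of $\Psi f$ in $\mathcal C$.

A *null-bordism* for $f$ is a triple $\mathcal W=(\widehat W,\Lambda,\gamma)$ consisting of:

* a compact invariant neat submanifold $\widehat W\subset\mathcal C\times[0,1)$ of dimension $k+1$, with boundary $P\times0$;
* an equivariant epimorphism $\Lambda\colon T(\mathcal C\times I)\to TN$ along $\widehat W$, with kernel $T\widehat W$, that restricts to $1-d\Psi f$ on $T\mathcal C|_P$;
* an equivariant family $\gamma$ of paths from $\Psi f_b(x)$ to $x$, for $(b,x,t)\in\widehat W$, that are constant paths on the boundary.

Since $G$ acts freely on $\mathcal C$, any formal solution $H$ can be made smooth and regular. Its fixed set, the map $1-dH$, and the tracks of the homotopy then form a null-bordism, which we call the *locus* of $H$.

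**Lemma 2.4.** *Two regular formal solutions whose loci can be deformed into each other are homotopic.*

*Proof.* Let $\mathcal A$ be the complement of $\mathcal C$ in $B\times N$. By slowing down time near $\mathcal A$, make both solutions stationary on $\mathcal A$. This does not change their loci. For small $\varepsilon$ they are equivariant sections over $B\times N$ of the fibration with fibers $\Phi(\Psi f_b(x),x)$.

Apply (2). We get two sections over $B\times N\times I$ of the family of Thom spaces. Both equal $e$ at $t=0$, and both equal the base point at $t=1$ and on $\mathcal A\times I$. Their Pontryagin–Thom data are the two loci. The ordinary Pontryagin–Thom construction on $(\mathcal C/G)\times I$ shows that they are homotopic relative to these subspaces.

The pair $(B\times N,\mathcal A)$ has free cells of dimension at most $k+nm$, and $k+nm\le2nm-4$. By Lemma 2.1, the original sections are homotopic relative to $\mathcal A$. ∎

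Call $(f,\mathcal W)$ *realizable* if $\mathcal W$ can be deformed into the locus of a regular genuine solution for $f$. By Lemma 2.4, **it suffices to show that every pair is realizable.**

We are free to deform $f$ as well. Let $(f_s,\mathcal W_s)$ be a path of pairs, where the $f_s$ are regular and admissible and have the same periodic orbits. Concatenate the cylinder on $P$ determined by $f_{[0,s]}$ with $\mathcal W_s$, prefixing the tracks of $\Psi f_{[0,s]}$ to the paths. This is a deformation of null-bordisms for $f_0$. So if $F$ realizes $(f_1,\mathcal W_1)$, then the path $f_s$ followed by $F$ realizes $(f_0,\mathcal W_0)$.

## 3. Two lemmas on derivatives

The derivative of a Fuller map has a special cyclic form. We first show that, in our range, this is no restriction up to homotopy.

Let $Y$ be a compact manifold with a free $G$-action. Let $K\to V\to T$ be maps of vector bundles over $Y$. Assume that the first is injective, and that the second is surjective with kernel $U$ of rank $m$. Assume also that $K$ and $T$ are $G$-bundles and that the composite $K\to T$ is equivariant. The composite need not have constant rank.

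At $y\in Y$ write $V_i=V_{\sigma^iy}$ and $U_i=U_{\sigma^iy}$, and identify the fibers of $K$, and those of $T$, along the orbit. Form the $G$-bundles

$$
\mathbf V=V_0\times_T\dots\times_TV_{n-1},\qquad \mathbf U=U_0\oplus\dots\oplus U_{n-1},
$$

with $K\subset\mathbf V$ embedded diagonally. A *cyclic datum* is a bundle map $A\colon V\to V$ that covers $\sigma$ and induces the given actions on $K$ and $T$. Cyclic data are the sections of an affine bundle modelled on $\operatorname{Hom}(V/K,\sigma^*U)$. Each defines an equivariant map

$$
L_A\colon\mathbf V/K\to\mathbf U,\qquad (L_Av)_i=v_i-Av_{i-1}.
$$

**Lemma 3.1.** *Suppose $\dim Y\le m-1$. Every equivariant monomorphism $J\colon\mathbf V/K\to\mathbf U$ is homotopic, through equivariant monomorphisms, to some $L_A$. If $J=L_A$ is already given on $\partial Y$, then the homotopy and $A$ can be chosen relative to $\partial Y$.*

*Proof.* Continuous data suffice, since they can be smoothed at the end. By induction over a triangulation of $Y/G$, we may work over a disc $\Delta$ of dimension at most $m-1$, with $J=L_A$ on a collar of $\partial\Delta$. We must find maps $A_i\colon V_i\to V_{i+1}$, and there is no longer an equivariance condition. All changes below are made away from a smaller collar, and we smooth the data there when needed.

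*(a) Choice of $A_0,\dots,A_{n-2}$.* Extend these maps generically over $\Delta$, and put $A'=A_{n-2}\cdots A_0$. Note that $\ker A'\subset U_0$ and $\ker A'\cap K=0$. Consider the compact set

$$
\mathcal N=\{(y,v): v\in\ker A'_y,\ |v|=1\}.
$$

Off the smaller collar, $\mathcal N$ is a finite union of manifolds of dimension $\dim\Delta-1$. To see this, sort its points by the first $i$ for which $A_i$ kills $v_i=A_{i-1}\cdots A_0v$. Then $v_i\notin K$, so $A_iv_i\in U_{i+1}$ can be varied freely. This imposes $m$ conditions on $\dim\Delta+m-1$ variables.

*(b) Destabilization.* The components $1,\dots,n-1$ of $L_A$ are now defined on all of $\Delta$. They form an epimorphism $L'$ whose kernel is identified with $V_0/K$. In each fiber, the space of monomorphisms with these last components is equivalent to $\operatorname{Mono}(V_0/K,U_0)$. Its inclusion in the space of all monomorphisms is the usual stabilization of Stiefel manifolds, which is $(m-1)$-connected. So we may assume that the last components of $J$ equal $L'$.

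Let $j\colon V_0/K\to U_0$ be the restriction of $J$ to $\ker L'$. It is enough to deform $j$, through monomorphisms, to the form $1-A_{n-1}A'$. Such a deformation extends to $J$, and a straight line then joins $J$ to $L_A$.

*(c) Making $j$ nearly the inclusion on $\ker A'$.* Perturb $j$ so that

$$
j_tv:=(1-t)jv+tv\ne0\qquad\text{for all }(y,v)\in\mathcal N,\ t\in I.
$$

This holds on the collar, where $jv=v$, and it holds at $t=1$. Elsewhere it is generic, because $(y,v,t)$ ranges over manifolds of dimension at most $\dim\Delta<m$.

By compactness there is a constant $c$ with the following property. At each $(y,t)$, some $\Theta\in\operatorname{End}(U_0)$ with $\|\Theta\|<c$ satisfies $\Theta j_tv=v-jv$ on $\ker A'_y$. Fix $\varepsilon>0$. The conditions

$$
\|\Theta\|<c,\qquad |\Theta j_tv-(v-jv)|<\varepsilon\quad\text{for all unit }v\in\ker A'_y
$$

are convex in $\Theta$. They are open in $(y,t,\Theta)$ because $\mathcal N$ is compact. A partition of unity gives a continuous $\Theta_t(y)$ that satisfies them and vanishes near $\partial\Delta$.

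Solve $\dot g_t=\Theta_tg_t$ with $g_0=1$. Then $g_tj$ is a homotopy of monomorphisms from $j$ to $j'=g_1j$. Gronwall's inequality, applied to $g_tjv-j_tv$, gives $|j'v-v|\le e^c\varepsilon$ on $\mathcal N$. Moreover $\|g_1^{-1}\|\le e^c$. Hence $|j'z|\ge c'|z|$ for all $z\in V_0/K$, with $c'>0$ independent of $\varepsilon$.

*(d) Choice of $A_{n-1}$.* By compactness of $\mathcal N$, the maps $\ker A'_y\to V_0/K$ are uniformly bounded below. So at each $y$ there is a linear map $j''$, within $O(\varepsilon)$ of $j'$, with $j''v=v$ on $\ker A'_y$. The map $1-j''\colon V_0\to V_0$ kills $\ker A'_y$ and induces the identity on $K$ and $T$. It therefore factors as $A_{n-1}A'$, with $A_{n-1}$ inducing the identity on $K$ and $T$.

For small $\varepsilon$, the open convex condition

$$
\|(1-A_{n-1}A')-j'\|<c'
$$

is thus solvable at every point. A partition of unity solves it on $\Delta$, extending the given solution near $\partial\Delta$. The straight line from $j'$ to $1-A_{n-1}A'$ consists of monomorphisms. ∎

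The next lemma uses the standard logarithmic cutoff (compare [BH]). The cyclic data in it refer to $TP\to TE|_P\to TB$.

**Lemma 3.2.** *Let $f$ be regular and admissible. Let $A^s$, $s\in I$, be a smooth path of cyclic data on $P$, with $A^0=df$ and every $L_{A^s}$ invertible. Then there is a path $f_s$ of regular admissible families, with $f_0=f$ and the same $n$-periodic orbits, such that $df_s=A^s$ along $P$.*

*Proof.* On a tubular neighborhood of $P$, choose a smooth path of families $g_s$ with $g_0=f$, $g_s|_P=f|_P$, and $dg_s=A^s$ along $P$. Let $r$ be the distance to $P$ in $E$. Choose a smooth $\chi_0\colon\mathbb R\to I$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Put

$$
\chi(x)=\chi_0(\delta\log r(x)),\qquad f_s(x)=g_{s\chi(x)}(x),
$$

and extend $f_s$ by $f$. As $\delta\to0$, the $f_s$ converge uniformly to $f$. So for small $\delta$ they are admissible, and every $n$-periodic orbit $\mathbf x=(x_i)$ of $f_s$ is close to an orbit in $P$.

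The $g_s$ are uniformly Lipschitz and preserve $P$, so $r(x_{i+1})\le\text{const}\cdot r(x_i)$. Suppose $\mathbf x$ is not in $P$. Going around the cycle, we see that the numbers $r(x_i)$ are positive and have bounded ratios. So the numbers $\chi(x_i)$ differ by $O(\delta)$. Also $\operatorname{dist}(g_s(x),g_{s'}(x))=O(|s-s'|\,r(x))$. With $s'=s\chi(x_0)$, we get

$$
\operatorname{dist}(\Psi g_{s'}(\mathbf x),\mathbf x)=O(\delta)\max_i r(x_i).
$$

But invertibility of the $L_{A^s}$ bounds the left side below by a fixed positive multiple of $\max_i r(x_i)$. For small $\delta$ this is a contradiction. ∎

## 4. The Whitney move for periodic orbits

We now show that every pair $(f,\mathcal W)$ is realizable. Give $E$ and $B\times N$ product metrics. We regard a point of $B\times N$ as an $n$-tuple of points of $E$ over one point of $B$.

### Step 1. Embedding the bordism in $E$

The projection $\widehat W\to E$, $(b,x,t)\mapsto(b,x_0)$, is an embedding on the boundary. An equivariant map $\widehat W\to B\times N$ consists of an invariant map to $B$ and an arbitrary map $x_0$ to $M$. So a small equivariant isotopy, fixed on the boundary, makes this projection an embedding. General position removes singularities, and double points from distinct orbits, because $2(k+1)<k+m$. It removes double points within one orbit because $k+1<m$.

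Call the image $W\subset E$. It has boundary $P$ and a free action $\sigma$ over $B$. Writing $\iota w=(w,\sigma w,\dots,\sigma^{n-1}w)$, we have

$$
\widehat W=\{(\iota w,h(w)):w\in W\}
$$

for an invariant function $h\colon W\to[0,1)$. This function vanishes exactly on $P$, and $dh\neq0$ there.

Attach a short external collar to obtain a compact manifold $W^+\subset\operatorname{int}B\times M$. Extend the action over $B$ to $W^+$, and extend $h$ invariantly, with $h<0$ on $W^+\setminus W$. Then extend $h$ smoothly to $E$. Fix $\kappa>0$ with

$$
4\kappa\operatorname{Lip}(h)<1.
$$

### Step 2. A normal form for the framing

Use the notation of §3 for $TW\to TE|_W\to TB$, so that $\mathbf V=\iota^*T\mathcal C$ and $\mathbf U=\iota^*TN$. Put $\overline{dh}(v)=\frac1n\sum_i dh(v_i)$. The equivariant epimorphisms with kernel $T\widehat W$ are exactly the maps

$$
\Lambda(v,\tau)=Jv-\big(\tau-\overline{dh}(v)\big)\mathbf u,\qquad (v,\tau)\in\mathbf V\oplus\mathbb R.
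$$

Here $J\colon\mathbf V/TW\to\mathbf U$ is an equivariant monomorphism, necessarily of corank one, and $\mathbf u$ is an equivariant section nowhere in its image.

For the moment, ignore the boundary condition on $\Lambda$. By Lemma 3.1, deform $J$ to some $L_A$, carrying $\mathbf u$ along. Let $\ell$ be the functional on $\mathbf U$ that kills the image of $L_A$ and has $\ell(\mathbf u)=1$.

The functional $\ell$ is nonzero on *every* summand $U_i$. Indeed, $v\in U_i$ is congruent to $Av\in U_{i+1}$ modulo the image of $L_A$. If $\ell$ vanished on $U_{i+1}$, it would therefore vanish on $U_i$, and so on all summands.

We may thus choose a section $u$ of $U$ with $\ell_w(u(w))=1$. Put $u_i=u(\sigma^iw)\in U_i$. By equivariance, $\ell(u_i)=1$ for every $i$. Now multiply $u$ by a small positive constant. Writing $|\lambda|=\max_i|\lambda_i|$, we then have

$$
L_Av=\sum_i\lambda_iu_{i+1}\quad\Longrightarrow\quad \sum_i\lambda_i=0\ \text{ and }\ \operatorname{dist}(v,TW)\le\kappa|\lambda|.\tag{3}
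$$

The first conclusion follows by applying $\ell$. The second holds because $L_A$ is injective on $\mathbf V/TW$ and $u$ is small. Move $\mathbf u$ along a straight line to $\sum_i u_i$. The functional $\ell$ is positive along this line.

For $0<\theta\le1$ define

$$
\Lambda_\theta(v,\tau)=L_Av-\theta\sum_i\big(\tau-dh(v_i)\big)u_{i+1}.
$$

Its kernel is $T\widehat W$. To see this, take $(v,\tau)$ in the kernel and put $\lambda_i=\theta(\tau-dh(v_i))$. By (3) and the invariance of $h|_W$,

$$
|\lambda|\le\max_{i,j}|\lambda_i-\lambda_j|\le2\operatorname{Lip}(h)\operatorname{dist}(v,TW)\le\tfrac12|\lambda|.
$$

So $\lambda=0$, $v\in TW$ and $\tau=dh(v)$. Counting dimensions shows that $\Lambda_\theta$ is onto. The same argument applies if each $dh(v_i)$ is replaced by $(1-s)\overline{dh}(v)+s\,dh(v_i)$, $s\in I$. Hence the original $\Lambda$ is homotopic to $\Lambda_1$.

We now restore the boundary condition. Restrict this homotopy to $P$ and to $\tau=0$. This gives a path of equivariant isomorphisms $\mathbf V/TP\to\mathbf U$ from $L_{df}$ to $L_{A^1}$, where

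$$
A^1v=Av-dh(v)\,u(\sigma w).
$$

By Lemma 3.1 for $P\times I$, this path can be deformed, relative to its ends, to a path $L_{A^s}$. Using a collar of $P$, we may assume that our homotopy restricts to $L_{A^s}$. Lemma 3.2 provides a matching path of families $f_s$. Carry the paths $\gamma$ along by prefixing the reversed tracks of $\Psi f_s$.

The result is a deformation of pairs. We may therefore assume that $\Lambda=\Lambda_1$, and that $df=A^1$ along $P$.

### Step 3. A local model

Let $\Gamma\subset\Gamma^+\subset E\times\mathbb R$ be the graphs of $h$ over $W$ and $W^+$. Put

$$
D=\{(w,s):w\in W,\ 0\le s\le h(w)\},\qquad \widetilde E=(E\times0)\cup D.
$$

By equivariance, $\gamma$ is determined by one component, a family of paths $\gamma_w$ from $f(w)$ to $\sigma w$. After a deformation of $\gamma$, there is a smooth map $F$ over $B$, from a neighborhood of $\widetilde E\cup\Gamma^+$ to $E$, with these properties:

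1. $F(x,0)=f(x)$ for $x\in E$.
2. $F(w,h(w))=\sigma w$ for $w\in W^+$.
3. Along $\Gamma$, we have $dF(v,\tau)=Av+(\tau-dh(v))\,u(\sigma w)$.
4. The path $\gamma_w$ is $s\mapsto F(w,s)$, for $0\le s\le h(w)$.

To construct $F$, note that $\Gamma^+$ meets $E\times0$ transversally in $P\times 0$, and that properties 1–3 are compatible there by Step 2. They can therefore be achieved near $(E\times0)\cup\Gamma^+$. The paths $\gamma_w$ define a map on $D$ that agrees with this one on $\partial D=(W\times0)\cup\Gamma$. Deform it relative to $\partial D$ so that the two agree near $\partial D$. Then extend to a neighborhood and smooth.

### Step 4. Excluding distant orbits

A *cycle of length $d$* is a sequence $(x_i,s_i)\in\widetilde E$, $i\in\mathbb Z/d$, with $F(x_i,s_i)=x_{i+1}$. It *meets $W$* if some $x_i$ lies in $W$.

**Lemma 4.1.** *After a small perturbation of $F$ that fixes its $1$-jet along $\Gamma^+$, every cycle of length at most $n$ that meets $W$ lies in $\Gamma$ and has length $n$.*

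*Proof.* Embed $M$ in a Euclidean space, with tubular retraction $\pi$. Let $\chi\ge0$ be a smooth function with zero set $\Gamma^+$. Replace the $M$-component of $F$ by $\pi(F+\chi p)$. Here $p$ is a small vector-valued polynomial of degree at most $n$ on a Euclidean space containing $E\times\mathbb R$. These perturbations vary the values of $F$ independently at any $n$ distinct points outside $\Gamma^+$.

First consider a cycle of length at most $n$, with distinct $x_i$, that meets $W$ and does not lie in $\Gamma$. List its terms outside $\Gamma$ in cyclic order as $z_1,\dots,z_e$. They also lie outside $\Gamma^+$. Let $y_j\in E$ be the first coordinate of $z_j$, and let $a_j\ge0$ be the number of terms in $\Gamma$ immediately preceding $z_j$. If $a_j>0$, then $y_j\in W$. We have

$$
F(z_{j-1})=\sigma^{-a_j}y_j\qquad(j\in\mathbb Z/e).\tag{4}
$$

Let $r$ be the number of $y_j$ in $W$. Then $r\ge1$: start at a term over $W$ and move forward to the first term outside $\Gamma$. Say $y_1\in W$.

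The $r$ terms over $W$ vary in $D\setminus\Gamma$, which has dimension $k+2$. Each other term lies in $(E\setminus W)\times0$, over the same point of $B$ as $z_1$, and so has $m$ parameters. Thus the tuples $(z_j)$ of a given combinatorial type lie in a manifold with corners of dimension

$$
r(k+2)+(e-r)m<em.
$$

The $M$-components of (4) are $em$ equations, and variation of $p$ makes them transverse. By Sard's theorem they have no solution for generic $p$. There are finitely many types, so one $p$ works for all.

Finally, take any cycle of length at most $n$ through a point of $W$. Deleting loops gives a cycle through the same point with distinct $x_i$. That cycle lies in $\Gamma$, so it has length $n$ because the action is free. Hence nothing was deleted. ∎

The perturbation changes $f$ by a $C^1$-small amount and fixes its $1$-jet along $P$. By regularity, the periodic set is unchanged. So this is again a deformation of pairs, and properties 1–4 persist.

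### Step 5. Excluding nearby orbits

**Lemma 4.2.** *There is $\varepsilon_0>0$ with the following property. Suppose that $\operatorname{dist}(\mathbf x,\iota W)<\varepsilon_0$, that $|\lambda|<\varepsilon_0$, and that*

$$
x_{i+1}=F\big(x_i,h(x_i)+\lambda_i\big)\qquad(i\in\mathbb Z/n).\tag{5}
$$

*Suppose also that $\lambda_i=\theta_i\psi(x_i)$, where the $\theta_i\in[0,1]$ are arbitrary, and $\psi\colon E\to\mathbb R$ is invariant on $W^+$ and satisfies $4\kappa\operatorname{Lip}(\psi)<1$. Then $\lambda=0$ and $\mathbf x\in\iota W^+$.*

*Proof.* Put $r=\operatorname{dist}(\mathbf x,\iota W^+)$. We claim that for small $\varepsilon_0$, every solution of (5) in this neighborhood with $(r,\lambda)\ne0$ has two properties: the $\lambda_i$ take both signs, and $r\le2\kappa|\lambda|$.

If not, take counterexamples converging to some $(\iota w,0)$ with $w\in W$. Write $\mathbf x=\exp v$ with $v$ normal to $\iota W^+$. Divide $(v,\lambda)$ by $|v|+|\lambda|$ and pass to a convergent subsequence. By properties 2 and 3, the limit is a nonzero solution of

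$$
v_{i+1}=Av_i+\lambda_iu_{i+1},\qquad v\perp TW.
$$

By (3), it has $|v|\le\kappa|\lambda|$, hence $\lambda\ne0$, and also $\sum_i\lambda_i=0$. So the two properties hold far along the sequence. This proves the claim.

Now suppose $(r,\lambda)\ne0$. Since the $\lambda_i$ take both signs, so do the $\psi(x_i)$. Therefore

$$
|\lambda|\le\max_i|\psi(x_i)|\le\max_{i,j}|\psi(x_i)-\psi(x_j)|\le2\operatorname{Lip}(\psi)\,r\le4\kappa\operatorname{Lip}(\psi)|\lambda|<|\lambda|,
$$

a contradiction. ∎

### Step 6. Shortening the paths

Let $\alpha\colon E\to I$ be smooth, equal to $1$ near $W$, and supported within distance $\delta$ of $W$. For $a\in I$ put

$$
f_a(x)=F\big(x,a\,\alpha(x)h(x)\big).
$$

Let $d\in S$. Consider a sequence of $d$-periodic orbits $(x_i)$ of such maps, with $\delta\to0$ and with arbitrary $a$ and $\alpha$. A subsequence of the tuples $(x_i,a\alpha(x_i)h(x_i))$ converges to a cycle in $\widetilde E$. This cycle meets $W$, since otherwise it would be a $d$-periodic orbit of $f$ outside $P$. By Lemma 4.1, $d=n$ and the cycle lies in $\Gamma$.

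We can therefore fix $\delta$ and $\alpha$ so that the following holds for all $a\in I$. The family $f_a$ has no $d$-periodic points for $d\in S'$. Each of its $n$-periodic orbits satisfies the hypotheses of Lemma 4.2, with $\psi=-h$ and $\theta_i=1-a\alpha(x_i)$.

By that lemma, each such orbit is a $\sigma$-orbit in $W^+$ on which $(1-a\alpha)h=0$. In particular, every $f_a$ is admissible, including $f_1$. For $a<1$, the periodic set of $f_a$ is exactly $P$.

Along $P$ we have $1-d\Psi f_a=\Lambda_{1-a}|_{\tau=0}$, so $f_a$ is regular for $a<1$. Let $\gamma^a_w$ be the path $F(w,s)$, $ah(w)\le s\le h(w)$. Then

$$
(f_a,\mathcal W_a),\qquad \mathcal W_a=(\widehat W,\Lambda_{1-a},\gamma^a),\qquad 0\le a<1,
$$

is a deformation of pairs that starts at $(f,\mathcal W)$. It remains to realize $(f_{1-\eta},\mathcal W_{1-\eta})$ for one small $\eta>0$.

### Step 7. Cancellation

Choose a smooth $\rho\colon E\to I$ that equals $1$ near $W$ and is invariant on $W^+$. Take its support so close to $W$ that the $\sigma$-orbit of each point of $W^+\cap\operatorname{supp}\rho$ lies in the interior of $\{\alpha=1\}$. A product of a cutoff in $h$ and a cutoff in the distance to $W^+$ will do. Define

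$$
F^*_t(x)=F\big(x,(1-\eta)\alpha(x)h(x)+\eta t\rho(x)\big),\qquad t\in I.
$$

Then $F^*_0=f_{1-\eta}$. As $\eta\to0$, the $F^*_t$ converge uniformly to $f_1$, so they are admissible for small $\eta$.

Every $n$-periodic orbit of $F^*_t$ meets $\operatorname{supp}\rho$. Otherwise it would be a periodic orbit of $f_{1-\eta}$ outside $P$. By compactness, for small $\eta$ it is close to a periodic orbit of $f_1$ that meets $\operatorname{supp}\rho$. By Step 6 and the choice of $\rho$, it is then within $\varepsilon_0$ of $\iota W$, and $\alpha=1$ at all of its points. It therefore solves (5) with

$$
\lambda_i=\psi(x_i),\qquad \psi=\eta(t\rho-h).
$$

For small $\eta$, Lemma 4.2 applies. The orbit is $\iota w$ for some $w\in W^+$ with $h(w)=t\rho(w)$. Since $h<0$ on $W^+\setminus W$, this means that $w\in W$ and $t=h(w)$. Conversely, each such $w$ is $n$-periodic for $F^*_{h(w)}$, by property 2.

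So the fixed set of the homotopy $\Psi F^*$ is exactly $\widehat W$. Since $h<1$ on $W$, the homotopy $F^*$ is a genuine solution. Near $W$ it is given by $F(x,(1-\eta)h(x)+\eta t)$. Property 3 gives $1-d\Psi F^*=\Lambda_\eta$, and the tracks are $\gamma^{1-\eta}$. Its locus is therefore $\mathcal W_{1-\eta}$.

This proves Proposition 2.3, Theorem 2.2 and Theorem A(1). ∎

## 5. The Fuller trace

Embed $M$ in $\mathbb R^q$. Then $N$ embeds equivariantly in the representation $V=(\mathbb R^q)^n$, with tubular retraction $p$. The Fuller trace is represented by the $G$-map $S^V\to S^V\wedge\mathcal L_n(f)_+$ given by

$$
v\mapsto\big(v-\Psi f(pv)\big)\wedge\big(\text{the short path from }\Psi f(pv)\text{ to }pv\big).\tag{6}
$$

The target sphere is a small ball modulo its boundary. Points outside the tube, and points whose vector is outside that ball, go to the base point. The fiberwise Fuller trace is given by the same formula in each fiber. See [MP, §2], [Ma, §§7.7, 9.5] and [Wi, §2].

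We use two standard results.

* **The tom Dieck splitting** [tD]. For a finite abelian group $H$ and a based $H$-complex $Y$,
$$(Q_HY)^H\simeq\prod_{K\le H}Q\big((Y^K)_{h(H/K)}\big),$$
with based homotopy orbits.
* **Equivariant Poincaré duality** ([Hu, Thm. 4.9], [MS, Thm. 19.6.1]; see [KW2, §6]). Let $\mathcal L\to N$ be a $G$-fibration. The Pontryagin–Thom collapse gives an equivalence from the space of equivariant sections of the family $Q_G(S^{T_xN}\wedge(\mathcal L_x)_+)$ to $(Q_G\mathcal L_+)^G$. It sends a section $s$ to the stable map $x+\nu\mapsto\nu\wedge s(x)$, where $\nu$ is a short normal vector at $x$.

*Proof of Theorem B.* Write $\Phi$ and $\operatorname{Th}$ for the families over $N$ with fibers $\Phi(\Psi f(x),x)$ and $\operatorname{Th}(\Psi f(x),x)$. Write $\operatorname{Sec}^G$ for spaces of equivariant sections. The points $e$ of §2.1 define a point $e\in\operatorname{Sec}^G(Q_G\operatorname{Th})$. Consider the maps

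$$
\operatorname{Sol}_n(f)\longrightarrow\operatorname{Sec}^G(\Phi)\longrightarrow\operatorname{Null}(e)\longrightarrow\operatorname{Null}(R_n(f)).\tag{7}
$$

The first is the map of horizontal homotopy fibers in (1). It is $(m-3)$-connected by Theorem A(1).

The second is (2) followed by stabilization. Let $x\in N$ have stabilizer $H$ of index $d$, so that $N^H=M^d$. On $H$-fixed points of the fibers at $x$, the map (2) is $(2dm-3)$-connected, by Lemma 2.1 for $M^d$.

For $K\le H$, the space $\operatorname{Th}_x^K$ is $([G:K]m-1)$-connected, and $[G:K]\ge2d$ if $K\ne H$. By the Freudenthal theorem and the tom Dieck splitting, $\operatorname{Th}_x^H\to(Q_G\operatorname{Th}_x)^H$ is $(2dm-1)$-connected. So the second map of (7) is induced by a map of fibrations that is $(2dm-3)$-connected on these fixed fibers. Cells of $N$ of type $G/H$ have dimension at most $dm$. The map on sections therefore has connectivity at least $\min_d(dm-3)=m-3$.

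The third map is Poincaré duality, and is an equivalence. Duality takes $e$ to the map

$$
x+\nu\mapsto\big(\nu-\exp_x^{-1}\Psi f(x)\big)\wedge(\text{the short geodesic}).
$$

Near its zeros, this vector agrees to first order with the vector in (6). For small radii, a straight-line homotopy identifies the two maps.

If $f\in X_n$, then $\operatorname{Null}(R_n(f))\simeq\Omega\mathcal T_n(f)$. The formula for $\pi_j(X,X_n;f)=\pi_{j-1}\operatorname{Sol}_n(f)$ follows from the tom Dieck splitting. ∎

*Proof of Theorem C.* Since $B$ is finite dimensional, there is a fiberwise smooth embedding $E\subset B\times\mathbb R^q$. Use it to carry out the construction (7) in each fiber, with radii depending continuously on $b$. This gives a map of fibrations over $B$, up to fiberwise weak equivalence, whose map on fibers is

$$
\operatorname{Sol}_n(f_b)\to\operatorname{Null}(R_n(f_b)).
$$

A section of the source is a fiberwise homotopy that removes the $n$-periodic points. A section of the target is a null-homotopy of the fiberwise Fuller trace. This proves necessity.

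Conversely, the map on fibers is $(m-3)$-connected and $\dim B\le m-3$. So any section of the target lifts up to homotopy, cell by cell. ∎

The same argument shows that if $\dim B\le m-4$, then homotopy classes of removals correspond bijectively to homotopy classes of null-homotopies of the trace.

*Proof of Corollary D.* Let $f$ be multiplication on $S^m\subset\mathbb C^{(m+1)/2}$ by a unit complex number of infinite order. The space $X_1$ is contractible, since it is the space of sections of a bundle with fibers $S^m\setminus\{x\}$. So $X_n$ is equivalent to the homotopy fiber of $\operatorname{Sol}_n(f)\to\operatorname{Sol}_1(f)$.

The maps (7) commute with passage to $G$-fixed sets. On $\mathcal T_n(f)$, this operation is the projection to the factor $d=1$. Theorem B therefore gives an $(m-4)$-connected map

$$
X_n\to\prod_{d\mid n,\ d>1}\Omega Q\big((\mathcal L_d(f)_{hC_d})_+\big).
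$$

Since $f$ is homotopic to the identity, $\mathcal L_d(f)$ is equivalent to the free loop space of $S^m$, which is $(m-2)$-connected. In the stated range we may thus replace $\mathcal L_d(f)_{hC_d}$ by $BC_d$. Finally, $\pi_1^s((BC_d)_+)\cong\mathbb Z/2\oplus\mathbb Z/d$ has order $2d$. ∎

## 6. Sharpness

We prove Theorem A(2). Let $M=\mathbb R^m/\mathbb Z^m$, with $m\ge2$, and let $n\ge2$. Let $f(x)=x+a$, where $a\in\mathbb R^m$ and $na\notin\mathbb Z^m$. Let $B$ be the torus of dimension $m-2$.

Consider families $H$, parametrized by $B$, of $G$-homotopies from $\Psi f$ to fixed point free maps. If (1) were $(m-2)$-cartesian, each such family could be deformed to $\Psi F$, where $F$ is a family of homotopies from $f$ into $X_n$. We find a quadratic identity that holds for every $\Psi F$ and fails for some $H$.

**The invariants.** Consider the covering space

$$
\widetilde N=\Big\{(y,r)\in M^n\times\mathbb R^m:\ \sum_i y_i\equiv r \pmod{\mathbb Z^m}\Big\}
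$$

of $N$. The displacement $H_{b,t}(x)-x$ lifts uniquely to a map $\Delta\colon B\times N\times I\to\widetilde N$ with $r=na$ at $t=0$.

For $v\in\mathbb Z^m$, the point $(0,v)$ is not a value of $\Delta$ at $t=0$ or $t=1$. Its transverse preimage is a closed oriented $(m-1)$-manifold. Projecting by $(b,x,t)\mapsto(b,x_0)$ gives a class

$$
c_v(H)\in H_{m-1}(B\times M;\mathbb Z),
$$

which is invariant under deformation of $H$. Since $\dim(B\times M)=2m-2$, two such classes have an intersection number.

**For $H=\Psi F$, all these intersection numbers vanish.** Lift $F$ to a family $\widetilde F$ of homotopies of self-maps of $\mathbb R^m$, starting at $x\mapsto x+a$. Put

$$
q_t\colon B\times M\to\mathbb R^m,\qquad q_t(b,x)=\widetilde F_{b,t}^{\,n}(x)-x.
$$

Use $(y_1,\dots,y_{n-1},r)$ as coordinates on $\widetilde N$. The equations $y_1=\dots=y_{n-1}=0$ cut out transversally the graph $x_i=F_{b,t}^{\,i}(x_0)$. On this graph, $r=q_t(b,x_0)$. So, up to sign, $c_v$ is the class of the transverse preimage of $v$ under the homotopy $q$.

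The map $q_0$ is constant, and $q_1$ takes values in $\mathbb R^m\setminus\mathbb Z^m$. Hence $c_v$ is Poincaré dual to $\pm q_1^*\omega_v$, where $\omega_v\in H^{m-1}(\mathbb R^m\setminus\mathbb Z^m)$ is the linking class of $v$. The space $\mathbb R^m\setminus\mathbb Z^m$ is homotopy equivalent to a wedge of $(m-1)$-spheres, so $\omega_v\smile\omega_{v'}=0$. Therefore

$$
c_v(\Psi F)\cdot c_{v'}(\Psi F)=0\qquad\text{for all }v,v'.\tag{8}
$$

**A family that violates (8).** Choose complementary coordinate subtori $T_1,T_2\subset B\times M$ of dimension $m-1$, so that $[T_1]\cdot[T_2]=\pm1$. Choose distinct $v_1,v_2\in\mathbb Z^m$. Choose $a_1,a_2\in M$ such that the five points $0,\pm a_1,\pm a_2$ are distinct. Embed $T_j$ in $B\times N$ by setting $x_1=x+a_j$, and $x_i=x$ for $i\ne1$.

The $2n$ translates $\sigma^iT_j$ are pairwise disjoint and have trivial normal bundles. The initial displacement is constant on each of them. Take disjoint tubular neighborhoods that are permuted by $G$.

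In the neighborhood of $T_j$, first precompose the displacement with a radial collapse, so that it becomes constant on a smaller tube $T_j\times D^{nm-1}$. This creates no fixed points. On the smaller tube, then apply a homotopy that is fixed on the boundary and independent of the $T_j$-coordinate. Choose it to sweep the disc once transversally across $(0,v_j)$, and across no other point $(0,v)$. Extend equivariantly. The resulting displacement defines a family $H$.

The generator $\sigma$ changes the orientations of $B\times N\times I$ and of $\widetilde N$ by the same sign. So it preserves the orientation of the preimage of $(0,v_j)$. Each of the $n$ components of this preimage projects to a translate of $T_j$. Hence $c_{v_j}(H)=\pm n[T_j]$, and

$$
c_{v_1}(H)\cdot c_{v_2}(H)=\pm n^2\ne0.
$$

By (8), $H$ cannot be deformed to any $\Psi F$. This proves Theorem A(2). ∎
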